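\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\GL{{\rm GL}}
\def\rk{{\rm rk}}

\begin{document}

\title{On $2$--codes of symmetric and Hermitian matrices\\ of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS_{n,q}$ and $\cH_{n,q^2}$ be the spaces of symmetric matrices over $\GF(q)$ and of Hermitian matrices over $\GF(q^2)$ of order $n$. We give a short, self--contained proof of the lower and upper bounds of Cossidente, Marino and Pavese for $2$--codes of $\cS_{3,q}$ and $\cH_{3,q^2}$. Both lower bounds come from an explicit code of $\cH_{2,q^2}$, checked by one determinant identity, together with a set of $15$ matrices when $q=3$. Both upper bounds come from one character sum. No polar spaces are used, and odd and even characteristic are treated together. The proof also yields a $2$--code of $\cS_{3,q}$ of size $(3q^4-q^3)/2$ for every $q$.

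\medskip
\noindent\textbf{Keywords:} rank distance; symmetric matrices; Hermitian matrices; non--additive codes; inertia bound.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, $\cS_{n,q}$ is the space of symmetric $n\times n$ matrices over $\GF(q)$, and $\cH_{n,q^2}$ is the space of Hermitian $n\times n$ matrices over $\GF(q^2)$. A subset $\cC$ of either space is a {\em $d$--code} if $\rk(A-B)\ge d$ for all distinct $A,B\in\cC$. It is {\em additive} if it is closed under addition, and {\em maximum} if no $d$--code of the same space is larger. An additive $2$--code has at most $q^4$ elements in $\cS_{3,q}$ \cite[Theorem 4.3]{S2} and at most $q^6$ elements in $\cH_{3,q^2}$ \cite[Theorem 1]{S3}. Larger codes for a few small values of $q$ appear in \cite{S}, and the question of exceeding the additive bound in the symmetric case is raised in \cite[Section 7]{Sheekey}. The main theorem of Cossidente, Marino and Pavese \cite[Theorem 6.2]{CMP} states that a maximum $2$--code $\cC$ of $\cS_{3,q}$, $q>2$, satisfies
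\begin{equation}\label{sym}
q^4+q^3+1\le|\cC|\le\frac{q(q^2-1)(q^2+q+1)}{2}+1,
\end{equation}
and that a maximum $2$--code $\cC$ of $\cH_{3,q^2}$ satisfies
\begin{equation}\label{her}
q^6+\frac{q(q-1)(q^4+q^2+1)}{2}\le|\cC|\le q^4(q^4-q^3+q^2-q+1).
\end{equation}

\bigskip

In \cite{CMP} the matrices are replaced by planes of the polar spaces $\cW(5,q)$ and $\cH(5,q^2)$. The proof of \eqref{sym} goes through orbits on points and planes, classes of lines, two quotient matrices and a choice of line--spreads, with separate arguments for $q$ even and $q$ odd. The proof of \eqref{her} uses a partial spread from \cite[p. 32]{ACE} and the spectrum of the Hermitian forms graph. Recently Messia and Zullo \cite{MZ} found another route to the lower bound in \eqref{sym} when $q$ is odd. They factor out a two--dimensional subspace of $\cS_{3,q}$, translate the problem into one on partial ovoids of $\cQ^-(5,q)$, and invoke a partial ovoid of size $(q+1)^2$ due to Cossidente and Pavese. This gives codes of size $q^4+2q^3$.

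\bigskip

Here all four inequalities are proved by working with the matrices themselves. The only facts taken from the literature are the numbers of points of a conic and of a Hermitian variety of a line (Lemma \ref{zeros}). Three of the four inequalities are reduced to the space $\cH_{2,q^2}$, where a $2$--code is just a set of matrices whose differences have non--zero determinant. The fourth amounts to counting pairs of lines in a plane. The symmetric codes obtained have size $(3q^4-q^3)/2$, which exceeds $q^4+q^3+1$ for $q\ge4$ and $q^4+2q^3$ for $q\ge7$. For some small odd $q$, larger codes are listed in \cite[Section 4]{MZ}. In the last section, which is not needed for \eqref{sym} and \eqref{her}, we recover the results of \cite{CMP} on codes of matrices of larger order.

\bigskip

Several of the underlying ideas are due to others. Construction \ref{three} was obtained by putting into coordinates the partial spread of \cite[p. 32]{ACE} and \cite[Section 6.1]{CMP}; see \cite[Lemma 1]{GLSV} for the correspondence between codes and partial spreads. Construction \ref{fifteen} corresponds to a partial spread of $\cH(3,9)$ of size $16$, which is known to exist \cite{EH}. Lemma \ref{lift} is the quotient of \cite[Section 3]{MZ}, written as a map onto $\cH_{2,q^2}$ so that it applies in every characteristic. Lemma \ref{star} is the matrix form of the construction in \cite[Section 6.3]{CMP}. The use of Cvetkovi\'c's bound also comes from \cite{CMP}, and computing eigenvalues by characters is standard for these spaces \cite{S2,S3}. What we add is the arrangement of these ideas and the direct verifications that replace the geometry.

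\section{Preliminaries}

\subsection{Matrices and forms}

For $z\in\GF(q^2)$ put $\bar z=z^q$, $T(z)=z+\bar z$ and $N(z)=z\bar z$. The conjugate transpose of a matrix or column vector $X$ is written $X^*$; over $\GF(q)$ this is the transpose.

Let $\cM$ be $\cS_{n,q}$ or $\cH_{n,q^2}$, regarded as a vector space over $\GF(q)$. Let $\nu$ be the number of points of $\PG(n-1,q)$ or $\PG(n-1,q^2)$, respectively, and fix a vector $v$ representing each point. A matrix of $\cM$ of rank one has the same point as column space and as conjugate row space. Hence the matrices of rank one are
\begin{equation}\label{rankone}
c\,vv^*,\qquad c\in\GF(q)\setminus\{0\},\quad v\mbox{ one of the $\nu$ representatives},
\end{equation}
and each of them occurs once in this list. The following counts are classical, see \cite{H}.

\begin{lemma}\label{zeros}
\begin{itemize}
\item[(a)] A non--zero ternary quadratic form over $\GF(q)$ vanishes at $2q+1$ points of $\PG(2,q)$ if it is a product of two independent linear forms over $\GF(q)$, and at $1$ or $q+1$ points otherwise.
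\item[(b)] If $H\in\cH_{2,q^2}$ has rank $0$, $1$ or $2$, then $v^*Hv$ vanishes at $q^2+1$, $1$ or $q+1$ points of $\PG(1,q^2)$, respectively.
\end{itemize}
\end{lemma}

\subsection{Graphs}

Let $\Gamma$ be the graph on $\cM$ in which two matrices are adjacent when their difference has rank one, so that the $2$--codes are its cocliques. For a $\GF(q)$--linear functional $f:\cM\to\GF(q)$, let $\zeta(f)$ be the number of points $\langle v\rangle$ with $f(vv^*)=0$, and put
$$
\lambda_f=q\,\zeta(f)-\nu .
$$
The next lemma is Cvetkovi\'c's bound \cite[Theorem 3.5.1]{BH} for $\Gamma$. We include its proof.

\begin{lemma}\label{inertia}
The size of a $2$--code of $\cM$ is at most the number of functionals $f$ with $\lambda_f\ge0$, and at most the number of functionals $f$ with $\lambda_f\le0$.
\end{lemma}
\begin{proof}
Fix a non--trivial additive character $\chi$ of $\GF(q)$. The functions $\chi\circ f$ are the characters of $(\cM,+)$, so they form a basis of $\mathbb C^{\cM}$. By \eqref{rankone}, $\chi\circ f$ is an eigenvector of the adjacency matrix of $\Gamma$ with eigenvalue
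$$
\sum_{\langle v\rangle}\ \sum_{c\ne0}\chi\bigl(c\,f(vv^*)\bigr)=(q-1)\zeta(f)-\bigl(\nu-\zeta(f)\bigr)=\lambda_f .
$$
The functions supported on a coclique $\cC$ form a subspace of dimension $|\cC|$ on which the Hermitian form of the adjacency matrix vanishes. This subspace therefore meets trivially the sum of the eigenspaces with negative eigenvalues, and also the sum of those with positive eigenvalues. Comparing dimensions gives both bounds.
\end{proof}

\section{Hermitian matrices of order two}

For $a,b\in\GF(q)$ and $z\in\GF(q^2)$ write
$$
[a,b;z]=\begin{pmatrix}a&z\\ \bar z&b\end{pmatrix},\qquad\mbox{so that}\qquad\det[a,b;z]=ab-N(z).
$$

\begin{cons}\label{three}
The involution $z\mapsto-\bar z$ of $\GF(q^2)$ fixes the $q$ elements of trace zero and pairs off the others. Let $Z$ consist of one element from each of these $(q^2-q)/2$ pairs, and let $\cD$ consist of the matrices
$$
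[0,0;z]\quad(z\notin Z),\qquad [T(z),0;z]\quad(z\in Z),\qquad [0,T(z);z]\quad(z\in Z).
$$
\end{cons}

\begin{lemma}\label{lem_three}
The set $\cD$ is a $2$--code of $\cH_{2,q^2}$ of size $(3q^2-q)/2$.
\end{lemma}
\begin{proof}
Since $T(z)\ne0$ on $Z$, we have $|\cD|=q^2+|Z|=(3q^2-q)/2$. Take two distinct members of $\cD$, with parameters $z$ and $w$. If the first is of the second kind and the other is of the third kind, their difference has determinant
$$
-T(z)T(w)-N(z-w)=-(zw+\bar z\bar w+z\bar z+w\bar w)=-N(z+\bar w).
$$
This is non--zero, because $z\in Z$ and $-\bar w\notin Z$. For any other pair of kinds, $z\ne w$ and the difference has a zero on its diagonal, so its determinant is $-N(z-w)\ne0$.
\end{proof}

For $q=3$ we shall need a larger code.

\begin{cons}\label{fifteen}
Let $\GF(9)=\GF(3)(i)$, where $i^2=-1$. For $t\in\GF(3)$ and $x=(x_0,x_1,x_2)\in\GF(3)^3$ put $M(t,x)=[t+x_0,\,t-x_0;\,x_1+ix_2]$. Let $\cD'$ consist of the matrices $M(t,x)$ such that either $x=0$ or $x_t$ is the only zero coordinate of $x$.
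\end{cons}

\begin{lemma}\label{lem_fifteen}
The set $\cD'$ is a $2$--code of $\cH_{2,9}$ of size $15$.
\end{lemma}
\begin{proof}
The map $M$ is linear and injective, and there are five vectors $x$ for each $t$. Moreover $\det M(t,x)=t^2-x_0^2-x_1^2-x_2^2$. Hence the difference of two distinct members $M(t,x)$ and $M(s,y)$ of $\cD'$ has determinant $(t-s)^2-k$, where $k$ is the number of positions in which $x$ and $y$ differ. If $t=s$, then $x_t=y_t=0$, so $k\in\{1,2\}$. If $t\ne s$, then $(t-s)^2=1$, and $k$ is $0$, $2$ or at least $2$, according as both, one or neither of $x,y$ is zero; in the last case they differ in positions $t$ and $s$. Thus the determinant is never $0$ modulo $3$.
\end{proof}

\begin{lemma}\label{upper_two}
A $2$--code of $\cH_{2,q^2}$ has at most $(q-1)(q^2+1)$ elements.
\end{lemma}
\begin{proof}
Each functional on $\cH_{2,q^2}$ is $f(A)={\rm tr}(HA)$ for a unique $H\in\cH_{2,q^2}$, and then $f(vv^*)=v^*Hv$. Here $\nu=q^2+1$, so by Lemma \ref{zeros}(b) we have $\lambda_f\le0$ exactly when $H$ has rank one. By \eqref{rankone} there are $(q-1)(q^2+1)$ such matrices, and Lemma \ref{inertia} applies.
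\end{proof}

\section{Matrices of order three}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
For every $q$, a maximum $2$--code $\cC$ of $\cS_{3,q}$ satisfies
$$
q^4+\frac{q^3(q-1)}{2}\le|\cC|\le\frac{q(q^2-1)(q^2+q+1)}{2}+1,
$$
and $|\cC|\ge135$ if $q=3$. For every $q$, a maximum $2$--code $\cC$ of $\cH_{3,q^2}$ satisfies
$$
q^6+\frac{q(q-1)(q^4+q^2+1)}{2}\le|\cC|\le q^4(q^4-q^3+q^2-q).
$$
\end{theorem}

Since $(q-1)/2>1$ for $q\ge4$, and $135>3^4+3^3+1$, Theorem \ref{main} implies \eqref{sym} for all $q>2$. It clearly implies \eqref{her}.

\subsection{$2$--codes of $\cS_{3,q}$}

\subsubsection{The upper bound}

A functional $f(A)=\sum_{i\le j}f_{ij}a_{ij}$ on $\cS_{3,q}$ gives the quadratic form $f(vv^*)=\sum_{i\le j}f_{ij}v_iv_j$, and every ternary quadratic form arises exactly once in this way. As $\nu=q^2+q+1$, we have $\lambda_f\ge0$ if and only if $\zeta(f)>q+1$. By Lemma \ref{zeros}(a), this happens only for the zero form and for the $q-1$ equations of each pair of distinct lines of $\PG(2,q)$. Lemma \ref{inertia} now gives
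$$
|\cC|\le1+(q-1)\binom{q^2+q+1}{2}=1+\frac{q(q^2-1)(q^2+q+1)}{2}.
$$

\subsubsection{The lower bound}

\begin{lemma}\label{lift}
If $\cH_{2,q^2}$ has a $2$--code of size $m$, then $\cS_{3,q}$ has a $2$--code of size $q^2m$.
\end{lemma}
\begin{proof}
Choose $\theta\in\GF(q^2)\setminus\GF(q)$, let $R=\begin{pmatrix}1&\theta&0\\0&0&1\end{pmatrix}$, and define $\pi:\cS_{3,q}\to\cH_{2,q^2}$ by
$$
\pi(A)=RAR^*=\bigl[\,a_{11}+T(\theta)a_{12}+N(\theta)a_{22},\ a_{33};\ a_{13}+\theta a_{23}\,\bigr].
$$
This map is $\GF(q)$--linear and onto, so its fibres have size $q^2$. If $v\in\GF(q)^3$ is non--zero, then $Rv\ne0$, and $\pi(c\,vv^*)=c\,(Rv)(Rv)^*$. Thus $\pi$ sends matrices of rank one to matrices of rank one, and the preimage of a $2$--code is a $2$--code.
\end{proof}

Applied to $\cD$, the lemma gives a $2$--code of size $(3q^4-q^3)/2=q^4+q^3(q-1)/2$. Applied to $\cD'$, it gives a $2$--code of $\cS_{3,3}$ of size $135$, a value already reached in \cite{S,MZ}.

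\subsection{$2$--codes of $\cH_{3,q^2}$}

\subsubsection{The upper bound}

There are $q^5$ possible last rows for a matrix of $\cH_{3,q^2}$. The members of a $2$--code $\cC$ with a given last row also share their last column, so their upper left $2\times2$ blocks are distinct and form a $2$--code of $\cH_{2,q^2}$. By Lemma \ref{upper_two},
$$
|\cC|\le q^5(q-1)(q^2+1)=q^4(q^4-q^3+q^2-q).
$$

\subsubsection{The lower bound}

\begin{lemma}\label{star}
If $\cH_{2,q^2}$ has a $2$--code of size $m\ge1$, then $\cH_{3,q^2}$ has a $2$--code of size $1+(q^4+q^2+1)(m-1)$.
\end{lemma}
\begin{proof}
Translate the given code so that it contains $0$; its other members are then invertible. For each of the $q^4+q^2+1$ two--dimensional subspaces $U$ of $\GF(q^2)^3$, choose a $3\times2$ matrix $R_U$ with column space $U$. Let $\cC$ consist of all matrices $R_UXR_U^*$ with $X$ in the given code. The map $X\mapsto R_UXR_U^*$ preserves ranks, and $R_UXR_U^*$ has column space $U$ when $X$ is invertible. Hence $\cC$ has the stated size, and two distinct members arising from the same $U$ differ by a matrix of rank two.

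It remains to consider two members $A,B$ of rank two with different column spaces. Being Hermitian, they have different kernels $\langle x\rangle$ and $\langle y\rangle$. Suppose that $A-B=c\,vv^*$ with $c\ne0$. Since $x^*A=0$ and $By=0$,
$$
0=x^*(A-B)y=c\,(x^*v)(v^*y).
$$
So $A-B$ annihilates $x$ or $y$. That vector then lies in both kernels, a contradiction.
\end{proof}

For the code $\cD$ we have $m-1=(q^2-1)+q(q-1)/2$, and the lemma gives a $2$--code of size $q^6+q(q-1)(q^4+q^2+1)/2$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
In \cite{CMP} a $2$--code is required to have minimum distance exactly $2$. The codes above do: those of Lemma \ref{lift} contain a coset of $\ker\pi$, whose non--zero members have rank two, and those of Lemma \ref{star} contain $0$ and matrices of rank two. We also note that, by our count, the sets $\bar{\mathcal X}$ of \cite[Section 6.2.2]{CMP} have $(q^2-1)(q^2+q+1)+q=q^4+q^3-1$ elements, two fewer than stated there. The bound \eqref{sym} holds as stated, by Theorem \ref{main}.
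\end{remark}

\section{Matrices of larger order}

The same tools give the two further results on codes announced in \cite{CMP}. The first is \cite[Theorem 6.1]{CMP} and, as there, it is obtained by field reduction.

\begin{theorem}
If $n=2m$ with $m$ odd, then $\cH_{n,q^2}$ has an $n$--code of size $(3q^n-q^{n/2})/2$.
\end{theorem}
\begin{proof}
Let $\cD$ be the code of Construction \ref{three} with $q^m$ in place of $q$, and regard $V=\GF(q^{2m})^2$ as an $n$--dimensional space over $\GF(q^2)$. For $X\in\cH_{2,q^{2m}}$ and $u,v\in V$ put $h_X(u,v)={\rm Tr}(u^*Xv)$, where ${\rm Tr}$ is the trace from $\GF(q^{2m})$ to $\GF(q^2)$. The conjugation $z\mapsto z^{q^m}$ commutes with ${\rm Tr}$ and, as $m$ is odd, restricts to $z\mapsto z^q$ on $\GF(q^2)$. Hence $h_X$ is a Hermitian form on $V$. It is additive in $X$, and it is non--degenerate when $X$ is invertible. The Gram matrices of the forms $h_X$, $X\in\cD$, in a fixed basis are the required code.
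\end{proof}

The second is \cite[Corollary 5.3]{CMP}. It bounds a $2$--code of $\cS_{n,q}$ by $\prod_{i=2}^n(q^i+1)$ for $n$ even, and by $1+\sum_{j=1}^{(n-1)/2}f_j$ for $n$ odd, where
$$
f_j=\frac{q^j(q^{n-2j+1}+1)}{q^{n-j+1}+1}\prod_{i=1}^{j}\frac{q^{2(n-i+1)}-1}{(q^i-1)(q^{i-1}+1)}.
$$
For $n$ even this is immediate. A $2$--code meets each coset of the span of a fixed matrix of rank one at most once, so it has at most $q^{n(n+1)/2-1}=\prod_{i=2}^nq^i$ elements. For $n$ odd, Lemma \ref{inertia} gives a strictly better bound, which answers the problem in \cite[Section 6.2.1]{CMP} for these $n$.

\begin{theorem}
For $n\ge3$ odd, a $2$--code of $\cS_{n,q}$ has at most $1+\sum_{j=1}^{(n-1)/2}h_j$ elements, where
$$
h_j=\frac{q^{j^2}(q^j+1)}{2}\cdot\frac{\prod_{i=0}^{2j-1}(q^{n-i}-1)}{\prod_{i=1}^{j}(q^{2i}-1)}<f_j .
$$
\end{theorem}
\begin{proof}
As for $n=3$, the functionals are the quadratic forms in $n$ variables. A form of odd rank has $q^{n-1}$ zeros in $\GF(q)^n$. A form of rank $2j$ has $q^{n-1}\pm(q-1)q^{n-j-1}$ zeros, with the plus sign exactly when it is hyperbolic or zero \cite[Section 6.2]{LN}. The corresponding values of $\lambda_f$ are $-1$ and $\pm q^{n-j}-1$, so $\lambda_f\ge0$ only for the hyperbolic forms and the zero form. A hyperbolic form of rank $2j$ is given by a subspace of codimension $2j$ and one of the $|\GL(2j,q)|/|{\rm O}^+(2j,q)|$ non--degenerate hyperbolic forms on the quotient. There are thus $h_j$ of them (see also \cite[Section 2]{S2}), and Lemma \ref{inertia} gives the bound. Finally,
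$$
\frac{h_j}{f_j}=\frac{q^{n-2j+1}-1}{q^{n-2j+1}+1}\ \prod_{i=0}^{j-2}\frac{q^{n-i}-q^j}{q^{n-i}+1}<1 ,
$$
which proves the last inequality.
\end{proof}

\end{document}
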